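\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}

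\begin{document}
\title[Vertex operator algebras with three characters]{Classification of vertex operator algebras with a monic modular differential equation of order $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the strongly regular vertex operator algebras (VOAs) whose characters span the solution space of a monic modular linear differential equation of order $3$. Nothing is assumed about the number of simple modules, the monodromy, unitarity or the central charge. Our Main Theorem \ref{thmmain} lists one infinite family built from free fermions, two nonunitary Virasoro theories, seven affine algebras or extensions of affine algebras, nine orbifolds of central charge $8$ or $16$, and certain commutants in holomorphic VOAs of central charge $24$. The list is explicit except at $c=47/2$, where uniqueness of the Baby Monster VOA is equivalent to an open case of the uniqueness problem for the Moonshine module. The proof first identifies the modular tensor category, and then bounds the conformal weights by means of a trace identity on the weight one Lie algebra.
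\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the Main Theorem}\label{SI}

Rational vertex operator algebras (VOAs) can be sorted by the differential equation that their characters satisfy. Few VOAs should belong to the simplest equations, and one would like to know all of them. This paper does that for the simplest equations of order $3$. We work with \emph{strongly regular} VOAs, meaning those that are rational, $C_2$-cofinite, self-contragredient and of CFT-type.

We need some notation. Let $V$ be strongly regular of central charge $c$, with simple modules $M_i$ ($i\in I$) and $M_0=V$. The \emph{rank} of $V$ is $|I|$. Let $\ch_V$ be the span of the characters
\[
\chi_i(\tau)=\Tr_{M_i}q^{L(0)-c/24},\qquad q=e^{2\pi i\tau}.
\]
Let $D$ be the modular derivative, acting in weight $k$ by $q\frac{d}{dq}-\frac{k}{12}E_2$. We say that $V$ is \emph{monic} if $\ch_V$ is the solution space of a modular linear differential equation (MLDE)
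\begin{equation}\label{MLDE}
(D^3+aE_4D+bE_6)f=0,\qquad a,b\in\CC.
\end{equation}
Physicists would say that $V$ has three characters and Wronskian index $0$. The rank of a monic VOA can be far larger than $3$, because characters may be linearly dependent.

Franc and Mason \cite{FM} treated monic VOAs of rank $3$ with irreducible monodromy. They obtained a list of known VOAs together with eleven residual character vectors, the \emph{$U$-series}, and they singled out VOAs of larger rank as a difficulty for their method. We remove both hypotheses and determine the VOAs behind all of the characters.

In the statement, $\mathcal G_{\ell,k}$ is the simple affine VOA of type $\mathcal G_\ell$ and level $k$, and juxtaposition means tensor product. The even part of $n$ free fermions is written $\so(n)_1$. Thus $\so(1)_1=\Vir(c_{3,4})$, $\so(2)_1$ is a lattice theory, $\so(3)_1=A_{1,2}$ and $\so(4)_1=A_{1,1}^2$. The extensions of $A_{1,8}$ and $C_{8,1}$ by their simple currents of weight $2$ are written $A_{1,8}^+$ and $C_{8,1}^+$. For $1\le k\le5$, let $P_k\cong(\ZZ/2\ZZ)^k$ be the subgroup of $\Aut(V_{E_8})=E_8(\CC)$, unique up to conjugacy, all of whose involutions have centralizer of type $D_8$ (Appendix \ref{a:E8}).

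\begin{thm}[Order $3$ Mathur-Mukhi-Sen]\label{thmmain}
A strongly regular VOA is monic if, and only if, it is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] $\so(n)_1$ with $n\ge1$, $n\ne8$;
\item[(b)] $\Vir(c_{2,7})$ or $\Vir(c_{2,5})^{\otimes2}$;
\item[(c)] $A_{2,1}^2$, $A_{4,1}$, $E_{6,1}^2$, $G_{2,1}^2$, $F_{4,1}^2$, $A_{1,8}^+$ or $C_{8,1}^+$;
\item[(d)] $V_{E_8}^{P_k}$ with $2\le k\le5$, or $(V_{E_8}\otimes V_{E_8})^{P_k}$ with $1\le k\le 5$ and the diagonal action;
\item[(e)] the commutant of $L$ in $X$, where $X$ is a VOA on the Schellekens list, $L\subseteq X$ is a subVOA such that $L_1$ is an ideal of $X_1$, and $X$, $L$ are as in one of the $38$ entries of Table \ref{Table1};
\item[(f)] the commutant of a subVOA $L\cong\Vir(c_{3,4})$ in a strongly regular holomorphic VOA $X$ with $c=24$ and $X_1=0$.
\end{enumerate}
Two commutants in (e) or (f) are isomorphic exactly when the pairs $(X,L)$ are isomorphic.
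\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{|c|c|>{\raggedright\arraybackslash}p{10.5cm}|}\hline
$L$&$c$&$V_1$, followed by the number of $X$ on the Schellekens list\\\hline
$\so(2)_1$&$23$&$\CC^{23}$ (1)\\
$\so(3)_1$&$45/2$&$A_{1,2}^{15}$ (5), $A_{3,4}^3$ (7), $A_{5,6}B_{2,3}$ (8), $D_{5,8}$ (10)\\
$\so(4)_1$&$22$&$A_{1,1}^{22}$ (15), $A_{3,2}^4A_{1,1}^2$ (16), $A_{5,3}D_{4,3}A_{1,1}$ (17), $A_{7,4}A_{1,1}$ (18), $D_{5,4}C_{3,2}$ (19), $D_{6,5}$ (20)\\
$\so(5)_1$&$43/2$&$D_{4,2}^2B_{2,1}^3$ (25), $A_{5,2}^2A_{2,1}^2$ (26), $E_{6,4}A_{2,1}$ (28)\\
$\so(6)_1$&$21$&$A_{3,1}^7$ (30), $D_{5,2}^2A_{3,1}$ (31), $A_{7,2}C_{3,1}^2$ (33), $D_{7,3}G_{2,1}$ (34), $C_{7,2}$ (35)\\
$\so(7)_1$&$41/2$&$D_{6,2}C_{4,1}B_{3,1}$ (39), $A_{9,2}A_{4,1}$ (40)\\
$\so(9)_1$&$39/2$&$D_{8,2}B_{4,1}$ (47), $C_{6,1}^2$ (48)\\
$\so(10)_1$&$19$&$A_{7,1}^2D_{5,1}$ (49)\\
$\so(11)_1$&$37/2$&$E_{7,2}F_{4,1}$ (53)\\
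$\so(12)_1$&$18$&$D_{6,1}^3$ (54), $A_{9,1}^2$ (55)\\
$\so(13)_1$&$35/2$&$C_{10,1}$ (56)\\
$\so(14)_1$&$17$&$A_{11,1}E_{6,1}$ (59)\\
$\so(17)_1$&$31/2$&$E_{8,2}$ (62)\\
$\so(18)_1$&$15$&$A_{15,1}$ (63)\\
$\so(20)_1$&$14$&$E_{7,1}^2$ (64)\\\hline
$A_{2,1}^2$&$20$&$A_{2,1}^{10}$ (24), $A_{5,2}^2B_{2,1}$ (26), $A_{8,3}$ (27)\\
$A_{4,1}$&$20$&$A_{4,1}^5$ (37), $A_{9,2}B_{3,1}$ (40)\\
$G_{2,1}^2$&$92/5$&$E_{6,3}G_{2,1}$ (32)\\\hline
\end{tabular}
\medskip
\caption{The commutants $V$ in part (e). In each case $X_1=V_1\oplus L_1$.}\label{Table1}
\end{table}

\begin{rmk}\label{r:baby}
Part (f) is where the Theorem falls short of an explicit list. If $X$ is the Moonshine module $V^\natural$, then the Monster permutes the choices of $L$ transitively and the commutant is H\"ohn's Baby Monster VOA \cite{Hoehn1,Miy1}. By the last assertion of the Theorem, there is no other VOA in (f) if, and only if, every $X$ as in (f) is isomorphic to $V^\natural$. This is a special case of the uniqueness conjecture of Frenkel, Lepowsky and Meurman, and we do not prove it.
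\end{rmk}

\begin{rmk}
An entry of Table \ref{Table1} gives one VOA for each $\Aut(X)$-orbit of ideals of type $L_1$, and there may be several orbits. For instance, no.\ 18 has outer automorphism group of order $2$ \cite[Table 1]{BLS}, which cannot be transitive on the three ideals of type $A_{1,1}^2$. So a monic VOA is not always determined by its characters and its Lie algebra. We count the orbits only in rank $3$ (Corollary \ref{cor3}).
\end{rmk}

The use of MLDEs for classification goes back to Mathur, Mukhi and Sen \cite{MMS}, whose order $2$ result was made rigorous by Mason, Nagatomo and Sakai \cite{MNS1}. In order $3$, candidate characters were tabulated in \cite{FM,KLP,DGS,BDLLS}. The closest earlier work is that of Das, Gowdigere and Mukhi \cite{DGM}. Starting from those tables, and building on the cosets of \cite{GHM}, they classify at the level of physical rigor the \emph{unitary} theories with $c\ne8,16$. Parts (a), (c), (e) and (f) of our list are essentially anticipated there. At $c=8$ and $16$ there are infinitely many candidate characters, and \cite{MNS2} classifies spaces of characters under extra hypotheses. The commutants of $\so(n)_1$ were introduced by H\"ohn \cite{Hoehn1,Hoehn2}. They are covered by the work of H\"ohn and M\"oller \cite{HM} and Rayhaun \cite{Ray}, who classify VOAs with positive conformal weights, $c\le24$ and certain categories of rank at most $4$. Thus we claim no new construction of a VOA. The contribution here is a proof that the list is complete with no restriction on rank, monodromy, signs of conformal weights or central charge.

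We use no table of candidate characters, and the calculations can all be done by hand. The steps are as follows.
\begin{enumerate}
\item Section \ref{s:voas} contains background, including the fact that simple currents of order $2$ or $3$ have positive weight. This is what lets us dispense with unitarity.
\item In Section \ref{s:monodromy} we show that either all twists are $\pm1$, or the monodromy is irreducible and $V$ is the only simple module with trivial twist. In the latter case we identify the category when the weights are positive.
\item In Section \ref{s:positivity} a trace identity shows that only two VOAs have a module of negative weight. It also bounds the weights of the others.
\item Sections \ref{s:sieve} and \ref{s:commutants} deal with the short list that remains, the latter by glueing to a holomorphic VOA of central charge $24$.
\item Section \ref{s:816} treats the twists $\pm1$, which account for $c=8$ and $16$, and completes the proof.
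\end{enumerate}
Section \ref{SU} returns to the $U$-series.

\section{Background on VOAs}\label{s:voas}

\subsection{The modular data}
Write $\ee(z)=e^{2\pi iz}$, $\Gamma=\SL_2(\ZZ)$ and $m=\dim V_1$. Let $h(M)$ be the conformal weight of a simple module $M$. We call $V$ \emph{positive} if $h(M_i)>0$ for all $i\ne0$. Let $\delta_i$ be the standard orthonormal basis of $\CC^I$, and let $\chi=\sum\chi_i\delta_i$. We use the following results, along with standard facts on fusion categories from \cite{EGNO}.

\begin{enumerate}
\item[(B1)] \cite{Zhu,Huang,DLN} The $V$-modules form a modular category $\cC=\cC(V)$ with twists $\theta_i=\ee(h(M_i))$. The dimensions $d_i$ are nonzero real algebraic integers. There is a unitary congruence representation of $\Gamma$ on $\CC^I$ for which the vector $Z(u,\tau)$ of trace functions of $u\in V_{[k]}$ is modular of weight $k$. The generators act by $T=\diag(\theta_i\ee(-c/24))$ and by a symmetric matrix $S$, and $S^2$ is the duality permutation. We have $S_{0i}=S_{00}d_i$ and $S_{00}^{-2}=\sum d_i^2=\dim\cC$. The maps $i\mapsto S_{ik}/S_{0k}$ are the characters of the fusion ring. An element of $\Gamma$ that is diagonal modulo the level acts by a signed permutation matrix.
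\item[(B2)] \cite{NS1,NS2,BNRW1} If all $\theta_i^N=1$, then all $d_i$ lie in $\QQ(\ee(1/N))$, and every prime dividing the norm of $\dim\cC$ divides $N$. The indicator
\[
\nu_2(M_k)=(\dim\cC)^{-1}\sum_{i,j}N_{ij}^kd_id_j(\theta_i/\theta_j)^2
\]
is $\pm1$ if $M_k$ is self-dual and $0$ otherwise.
\item[(B3)] \cite{CKL,HKL,McRae} A group of simple currents of dimension $1$ and twist $1$ defines a unique simple extension of $V$. A simple current of order $2$, dimension $1$ and twist $-1$ defines a vertex operator superalgebra. If $V$ is positive, its simple conformal extensions correspond to connected commutative algebras with trivial twist in $\cC$, and they are rational and $C_2$-cofinite.
\end{enumerate}

\begin{lem}\label{lemcurrent}
A simple current $J$ of order $p\in\{2,3\}$ has positive conformal weight.
\end{lem}
\begin{proof}
Suppose that $h=h(J)\le0$. The $V^{\otimes12}$-module $J^{\otimes12}$ is a simple current of order $p$ with dimension $1$, twist $1$ and weight $12h$. We may therefore assume that $J$ has dimension $1$ and twist $1$. The sum of the powers of $J$ is then a $\ZZ$-graded VOA. Its summands are $V$, $J$ and the contragredient $J'$ (equal to $J$ if $p=2$), so none of its weights is less than $h$.

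If $w,w'\in J_h+J'_h$ and $k\ge0$, then $w(k)w'$ has weight $2h-k-1<h$ and so vanishes. Hence $J_h+J'_h$ generates a commutative vertex algebra. This is a commutative ring under the $(-1)$-product, with derivation $\partial=L(-1)$. The product $J\times J'\to V$ comes from the contragredient pairing, so there are $w\in J_h$ and $w'\in J'_h$ with
\[
\mathbf 1=w(2h-1)w'=\frac{\partial^{-2h}w}{(-2h)!}\cdot w'.
\]
Thus $w'$ is a unit, and $w'^p$ is a nonzero element of $V_{ph}$. This forces $h=0$ and $w'^p\in\CC\mathbf1$. Then $pw'^{p-1}\partial w'=0$, so $L(-1)w'=0$. A simple module containing such a vacuum-like vector is isomorphic to $V$, a contradiction.
\end{proof}

Let $\mu\in I$ index the Frobenius-Perron character, so that $S_{i\mu}=S_{0\mu}\FP M_i$ for all $i$. This column is real, so $M_\mu$ is self-dual. Compare Gannon \cite{Gannon} for part (a) below.

\begin{lem}\label{lemmu}
The following hold:
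\begin{enumerate}
\item[(a)] $S_{i\mu}>0$ for all $i$, and $M_\mu$ has the least conformal weight of any simple module.
\item[(b)] If all $d_i^2$ are integers, then $\mu=0$. In particular $d_i=\FP M_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\alpha$ be the least exponent in $\chi$, and put $v=\lim_{y\to\infty}e^{2\pi\alpha y}\chi(iy)$. This is a nonzero nonnegative vector supported on the modules of least weight. Since $S\chi(iy)=\chi(i/y)$, the vector $Sv$ is also nonnegative. By unitarity,
\[
v_\mu=\langle Sv,S\delta_\mu\rangle=S_{0\mu}\sum_i(Sv)_i\FP M_i\ne0.
\]
So $v_\mu>0$ and $S_{0\mu}>0$.

(b) We have $\FP\cC=S_{0\mu}^{-2}=\dim\cC/d_\mu^2\le\dim\cC$, while $|d_i|\le\FP M_i$ for all $i$. Equality must hold throughout, so $\FP M_\mu=|d_\mu|=1$. If $\mu\ne0$, then $M_\mu$ is a simple current of order $2$, and Lemma \ref{lemcurrent} contradicts (a).
\end{proof}

That $\cC$ is pointed in the next Lemma is due to Bruillard and Rowell \cite{BR}.

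\begin{lem}\label{lempm}
If all $\theta_i=\pm1$, then $V$ is positive and its simple modules form an elementary abelian $2$-group $A$ of simple currents. The twist is a nondegenerate quadratic form on $A$, and $S_{ij}=|A|^{-1/2}\theta_{i+j}\theta_i\theta_j$.
\end{lem}
\begin{proof}
The formula in (B2) gives $\nu_2(M_k)=d_k$. So $M_k$ is self-dual and $d_k=\pm1$. By Lemma \ref{lemmu}(b), $d_k=\FP M_k=1$. Positivity follows from Lemma \ref{lemcurrent}, and the rest is the usual description of a pointed modular category.
\end{proof}

\subsection{The space $\ch_V$}
Gaussian elimination gives a basis of $\ch_V$ consisting of $T$-eigenfunctions with distinct leading exponents. One of these exponents is $-c/24$. When $\dim\ch_V=3$, we write the other two as $h_1-c/24$ and $h_2-c/24$. Every simple module then has weight $0$, $h_1$ or $h_2$. Put
\[
x=h_1-1,\qquad y=h_2-1.
\]

\begin{lem}\label{lemmonic}
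Suppose that $\dim\ch_V=3$. Then $V$ is monic if, and only if, $8(h_1+h_2)-4\ge c$. In this case:
\begin{enumerate}
\item[(a)] $c=8(h_1+h_2)-4$, the Wronskian of a basis is a nonzero multiple of $\eta^{12}$, and \eqref{MLDE} is determined by $h_1$ and $h_2$;
\item[(b)] $8xy\,m=248xy\,c-c(c-8)(c-16)$;
\item[(c)] if $x,y>0$, or if $m=0\ne c$, then
\begin{equation}\label{ellipse}
(x+y)^2+31(x-y)^2\le8,
\end{equation}
with equality when $m=0$. In particular $x,y<3/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The Wronskian is modular of weight $6$ with a character. Its order at the cusp is the sum $h_1+h_2-c/8$ of the three exponents. If this is at least $1/2$, the quotient by $\eta^{12}$ is holomorphic and bounded of weight $0$, hence constant. Cramer's rule then produces an equation \eqref{MLDE}. Conversely, the indicial polynomial of \eqref{MLDE} is $z^3-\frac12z^2+(a+\frac1{18})z+b$, and its roots are the three exponents. This proves the equivalence and (a).

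Part (b) is the equation of the elliptic surface in \cite{FM}. It results from substituting $q^{-c/24}(1+mq+\cdots)$ in \eqref{MLDE}. Since $c=8(x+y)+12$, it can be rewritten as
\[
4xy\,m=c\bigl(8-(x+y)^2-31(x-y)^2\bigr),
\]
which gives \eqref{ellipse}. By the Cauchy-Schwarz inequality, \eqref{ellipse} implies $x,y\le8/\sqrt{31}$.
\end{proof}

\begin{lem}\label{lemabc}
The VOAs in Theorem \ref{thmmain}(a)--(c) are monic.
\end{lem}
\begin{proof}
For $n\ne8$, $\so(n)_1$ has three distinct characters, with $c=n/2$ and $(h_1,h_2)=(\frac12,\frac n{16})$. Each of $\Vir(c_{2,5})$, $A_{2,1}$, $G_{2,1}$, $F_{4,1}$, $E_{6,1}$ has two distinct characters, of weights $0$ and $h=-\frac15,\frac13,\frac25,\frac35,\frac23$ respectively, and central charge $12h-2$. So its square has three, with $(h_1,h_2)=(h,2h)$. For $\Vir(c_{2,7})$, $A_{4,1}$, $A_{1,8}^+$ and $C_{8,1}^+$ we have
\[
(c;h_1,h_2)=(-\tfrac{68}7;-\tfrac27,-\tfrac37),\quad(4;\tfrac25,\tfrac35),\quad(\tfrac{12}5;\tfrac35,\tfrac15),\quad(\tfrac{68}5;\tfrac75,\tfrac45).
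\]
The last two have rank $4$, but their two modules of weight $h_1$ are isomorphic over the affine subalgebra and so share a character. Now apply Lemma \ref{lemmonic}.
\end{proof}

The other examples will be handled by the following criterion.

\begin{lem}\label{lemcriterion}
Let $V$ be positive, and let $I\setminus\{0\}=I_1\sqcup I_2$ with both sets nonempty. Suppose that $k_1,k_2>c/24$ are incongruent modulo $\ZZ$, that $8(k_1+k_2)-4=c$, and that $h(M_i)\in k_a+\ZZ_{\ge0}$ for $i\in I_a$. If $\delta_0$, $\sum_{I_1}d_i\delta_i$ and $\sum_{I_2}d_i\delta_i$ span an $S$-stable space, then $V$ is monic.
\end{lem}
\begin{proof}
The span is also $T$-stable. The projection of $\chi$ to its orthogonal complement does not involve $\chi_0$. It is therefore a form of weight $0$ for a unitary representation that vanishes at the cusp, and it is zero by the maximum principle. So $\dim\ch_V=3$ and $h_a\ge k_a$, and Lemma \ref{lemmonic} applies.
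\end{proof}

\subsection{The Lie algebra $V_1$}
By \cite{DM2,DM3}, $V_1$ is reductive, and each simple ideal $\fg$ generates a simple affine VOA of positive integral level $k$. The form defined by $a(1)b=\langle a,b\rangle\mathbf1$ is nondegenerate on $V_1$. Let $h^\vee$ be the dual Coxeter number of $\fg$, and put
\[
r_\fg=h^\vee/k,\qquad c_\fg=\dim\fg/(1+r_\fg).
\]
Then $c_\fg$ is the central charge of the affine VOA, and it is at least the Lie rank of $\fg$. The Sugawara vector $\omega'$ of $V_1$ has central charge $c'=\dim Z(V_1)+\sum c_\fg$. For $c\ne0$ we set
\[
r=m/c-1.
\]
If $V$ is monic and $xy\ne0$, then Lemma \ref{lemmonic}(b) says that
\begin{equation}\label{eqr}
r=30-\frac{(c-8)(c-16)}{8xy}.
\end{equation}

\begin{lem}\label{lemLie}
Let $V$ be positive.
\begin{enumerate}
\item[(a)] We have $c'\le c$, and if $c'=c$ then $\omega'=\omega$.
\item[(b)] If $V$ is monic and $r>18$, then $r\le2c-2$, with equality only if $V\cong\so(2c)_1$.
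\end{enumerate}
\end{lem}
\begin{proof}
(a) We follow \cite{DM1}. Positivity gives $\log\chi_0(it)\sim\pi c/12t$ as $t\to0^+$. The graded dimension of the subVOA generated by $V_1$ behaves in the same way with $c'$ in place of $c$. Hence $c'\le c$. If $c'=c$ and $\omega\ne\omega'$, then $\omega-\omega'$ generates the universal Virasoro VOA of central charge $0$, whose graded dimension behaves as if $c$ were $1$. As $V$ contains the tensor product of these two subVOAs, we get $c'+1\le c$, a contradiction.

(b) Since $m=\dim Z(V_1)+\sum c_\fg(1+r_\fg)$, part (a) shows that some ideal has $r_\fg\ge r>18$. Such an ideal is classical, or else it is $E_8$ at level $1$. In the second case every simple module has the holomorphic VOA $E_{8,1}$ as a tensor factor. Then every character is divisible by $j^{1/3}$ and vanishes at $\tau=\ee(1/3)$, which is impossible because the Wronskian has no zeros.

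So $\fg$ is classical with $h^\vee>18$. Now $r_\fg\le h^\vee$, and $c_\fg$ increases with the level. At level $1$ we have $h^\vee=2c_\fg-2$ for orthogonal $\fg$, and $h^\vee<2c_\fg-2$ for types $A$ and $C$. Therefore $r\le r_\fg\le2c_\fg-2\le2c-2$. If equality holds, $V$ is a conformal extension of $\so(2c)_1$. Any proper extension is holomorphic, so $V\cong\so(2c)_1$.
\end{proof}

\section{Classification of the monodromy}\label{s:monodromy}

In this Section $V$ is monic. The vectors $\chi(\tau)$ span a $3$-dimensional $\Gamma$-submodule $W\subseteq\CC^I$, and we let $\rho$ be the representation on $W$. Modular categories with at most three twists are studied in general by Schopieray \cite{Schop}. That work overlaps with this Section, but we argue directly from $\rho$.

\subsection{Some generalities}
No $\chi_i$ is zero, so every eigenvalue of $T$ occurs in $W$. We have $\rho(S)^2=\rho(ST)^3=1$, and $\det\rho(T)=-1$ by Lemma \ref{lemmonic}(a). Hence $\det\rho(S)=-1$. Since $\rho(S)$ fixes $\chi(i)\ne0$, it is a \emph{reflection}.

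\begin{lem}\label{lemrepeated}
If $\rho(T)$ has a repeated eigenvalue, then all twists are $\pm1$.
\end{lem}
\begin{proof}
Let the eigenvalues be $t,t,t'$. The $t$-eigenspace meets the plane fixed by $\rho(S)$, so $t^3=1$. Then $t^2t'=-1$ gives $t'=-t$.
\end{proof}

We postpone this case to Section \ref{s:816}. \emph{Until the end of Section \ref{s:sieve}, assume that $\rho(T)$ has distinct eigenvalues $t_a=\ee(h_a-c/24)$, $a=0,1,2$}, where $h_0=0$. They partition $I$ into classes $I_0\ni0$, $I_1$ and $I_2$. The modules in $I_a$ have weight $h_a$ and proportional characters. Let $D_i$ be the dimension of the top level of $M_i$. Then $W$ has an orthonormal basis $w_0,w_1,w_2$, where $w_a$ is a positive multiple of $\sum_{i\in I_a}D_i\delta_i$. We write $\rho(S)$ in this basis and put $\sigma_a=\rho(S)_{aa}$.

\begin{lem}\label{lemrho}
If $\mu\in I_a$, then row $a$ of $\rho(S)$ is strictly positive. The representation $\rho$ is irreducible, $t_a^3\ne1$ for all $a$, and
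\begin{equation}\label{eqsigma}
1-\sigma_a=\frac{t_a^3-1}{t_a\prod_{b\ne a}(t_a-t_b)},\qquad|\rho(S)_{ab}|^2=(1-\sigma_a)(1-\sigma_b)\quad(a\ne b).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lemmu}(a), $\rho(S)_{ab}(w_a)_\mu=(Sw_b)_\mu>0$. A proper submodule and its orthogonal complement would each be spanned by some of the $w_b$. That would put a zero in every row, so $\rho$ is irreducible.

We now argue as in \cite{BH}. Write $\rho(S)=1-2uu^*$ with $u$ a unit vector. By irreducibility no $u_a$ vanishes. Also $\rho(ST)$ has no repeated eigenvalue, since an eigenplane would meet $u^\perp$ in a common eigenvector of $S$ and $T$. Thus
\[
z^3-1=\det(z-\rho(ST))=\prod_b(z-t_b)+2\sum_a|u_a|^2t_a\prod_{b\ne a}(z-t_b).
\]
Setting $z=t_a$ proves the remaining assertions.
\end{proof}

The $3$-dimensional irreducible congruence representations are twists by characters of representations of prime power level, and the latter are tabulated in \cite[Appendix]{BNRW2}. Up to a scalar, the spectrum of $T$ is $\{1,-1,\zeta\}$ with $\zeta^{16}=1\ne\zeta^2$, or $\{1,\zeta,\zeta^{-1}\}$ with $\zeta$ of order $3$ or $5$, or $\{\zeta,\zeta^2,\zeta^4\}$ with $\zeta$ of order $7$. Imposing $\det\rho(T)=-1$ and using \eqref{eqsigma}, we obtain Table \ref{Table2}.

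\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
type&eigenvalues of $\rho(T)$&conditions&diagonal of $\rho(S)$\\\hline
$2$&$t,\,-t,\,t^{-2}$&$t^{48}=1\ne t^6$&$\frac12,\,\frac12,\,0$\\
$3$&$t,\,t\zeta,\,t\zeta^{-1}$&$t^3=-1$&$\frac13,\,\frac13,\,\frac13$\\
$5$&$t,\,t\zeta,\,t\zeta^{-1}$&$t^3=-1$&$\lambda,\,\frac{1-\lambda}2,\,\frac{1-\lambda}2$\\
$7$&$t\zeta,\,t\zeta^2,\,t\zeta^4$&$t^3=-1$&$\approx0.737,\,0.591,\,-0.328$ in some order\\\hline
\end{tabular}
\medskip
\caption{In type $p>2$, $\zeta$ has order $p$. We have $\lambda=1/\sqrt5$ if $\zeta=\ee(\pm\frac25)$, and $\lambda=-1/\sqrt5$ if $\zeta=\ee(\pm\frac15)$.}\label{Table2}
\end{table}

\begin{rmk}
Type $3$ occurs, for example for $A_{2,1}^2$. It is missing from the monodromy theorem of \cite[Section 3]{FM}. This has no effect in rank $3$.
\end{rmk}

\begin{lem}\label{lemconst}
Each irreducible constituent of $\CC^I$ on which $S^2=1$ is either isomorphic to $\rho$, or is $1$-dimensional with $S=-1$ and $T=t_a$, where $t_a^3=-1$.
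\end{lem}
\begin{proof}
Let the constituent have dimension $n$. By the rigidity inequality \cite[Chapter 1]{Katz}, the dimensions of the centralizers of $S$, $ST$ and $T$ add up to at most $n^2+2$. These operators have at most $2$, $3$ and $3$ distinct eigenvalues. So $\frac76n^2\le n^2+2$, and $n\le3$.

If $n=1$, then $S=t_a^3$, which is $-1$ by Lemma \ref{lemrho}. If $n=2$, then $\det S=-1$ and $T$ has two eigenvalues $t_b\ne t_c$ with $(t_bt_c)^3=-1$. The third eigenvalue then has cube $1$, a contradiction. If $n=3$, the inequality forces $T$ to have all three eigenvalues. Then $\det S=-1$ and $S$ is a reflection $1-2uu^*$. As in Lemma \ref{lemrho} the numbers $|u_a|$ are determined by the $t_a$, so the constituent is isomorphic to $\rho$.
\end{proof}

\subsection{The class of the vacuum}

\begin{prop}\label{propvac}
We have $I_0=\{0\}$. In type $3$ the category $\cC$ is pointed and $\mu=0$.
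\end{prop}
\begin{proof}
Let $P$ be the orthogonal projection on $\CC^{I_0}$. No coordinate of $S\delta_0$ vanishes. If $\delta_0$ lies in the $\rho$-isotypic component, then $PS\delta_0=\sigma_0\delta_0$, and therefore $I_0=\{0\}$. By Lemma \ref{lemconst} this settles the matter unless $t_0^3=-1$. Three cases remain.

\emph{Type $2$, $t_0=t^{-2}$, $t^6=-1$.} The twists are $1$ and $\pm i$, so the $d_i$ are integers by (B2). Then $\mu=0$ by Lemma \ref{lemmu}(b), and $\sigma_0>0$ by Lemma \ref{lemrho}. But $\sigma_0=0$, so this case does not occur.

\emph{Type $3$.} The twists are cube roots of unity. Again the $d_i$ are integers and $\mu=0$. By (B2), $\dim\cC$ is a power of $3$. Hence so are all $d_i$, and so is the dimension of every fusion subcategory.

A nontrivial simple current cannot have twist $1$. Otherwise a power of it would have order $3$ and lie in $I_0$, so it would have weight $0$, contrary to Lemma \ref{lemcurrent}. Suppose that $\cC$ is not pointed. Then its adjoint subcategory is nontrivial, and counting dimensions modulo $3$ shows that it contains a nontrivial simple current $J$. The adjoint subcategory centralizes all simple currents, so $J$ centralizes itself. This gives $\theta_J^2=1$ and hence $\theta_J=1$, a contradiction. So $\cC$ is pointed and $I_0=\{0\}$.

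\emph{Type $5$, $t_0=t$.} Write $\delta_0=v+v'$, where $v$ is $\rho$-isotypic and $v'$ is isotypic for the character with $T=t$. Let $G$ be the action of a matrix congruent to $\diag(a,a^{-1})$ modulo the level, where $a\equiv2\pmod5$ and $a\equiv1$ modulo the part of the level prime to $5$. The character has level dividing $6$, so $Gv'=v'$. Moreover $\rho$ is the product of this character and a $3$-dimensional representation of $\PSL_2(\ZZ/5\ZZ)\cong A_5$. There $G$ is an involution of trace $-1$ that interchanges the $T$-eigenlines for $t\zeta^{\pm1}$. Thus $Gv=-v$ and $Gw_0=-w_0$.

By (B1), $G\delta_0=\pm\delta_j$ for some $j$. Since $\langle G\delta_0,w_0\rangle=-\langle\delta_0,w_0\rangle<0$, we have $j\in I_0$ and $G\delta_0=-\delta_j$. That is, $\delta_j=v-v'$. If $j=0$, then $v'=0$ and we are done. Suppose $j\ne0$. From $PSv=\lambda v$ and $Sv'=-v'$ we get
\[
PS\delta_0=\tfrac{\lambda-1}2\delta_0+\tfrac{\lambda+1}2\delta_j,\qquad PS\delta_j=\tfrac{\lambda+1}2\delta_0+\tfrac{\lambda-1}2\delta_j.
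\]
So $I_0=\{0,j\}$, and $S_{00}=S_{jj}<0$. As $S_{\mu\mu}>0$, it follows that $\mu\notin I_0$. The vector $\delta_\mu$ is fixed by $S^2$ and has $T$-eigenvalue $t\zeta^{\pm1}$, so it is $\rho$-isotypic. Hence $S\delta_\mu\perp v'$, which says $S_{j\mu}=S_{0\mu}$. Thus $\FP M_j=1$, and so $d_j=\pm1$. But $d_j=(\lambda+1)/(\lambda-1)$, a contradiction.
\end{proof}

\subsection{The categories}

\begin{prop}\label{propcat}
If $V$ is positive then, after ordering $h_1$ and $h_2$ suitably, one of the following holds. In each case $\cC(V)$ is equivalent to $\cC(L)$ as a ribbon category.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
&\mathrm{(i)}&\mathrm{(ii)}&\mathrm{(iii)}&\mathrm{(iv)}&\mathrm{(v)}\\\hline
(h_1,h_2)\bmod\ZZ&(\frac12,\frac n{16}),\ 8\nmid n&(\frac13,\frac23)&(\frac25,\frac35)&(\frac25,\frac45)&(\frac35,\frac15)\\
L&\so(n)_1&A_{2,1}^2&A_{4,1}&G_{2,1}^2&F_{4,1}^2\\\hline
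\end{array}
\]
If $V$ is not positive, then $c\notin\ZZ$, and $h_1,h_2\in\frac1p\ZZ$ with $p=5$ or $7$.
\end{prop}
\begin{proof}
Since $I_0=\{0\}$, $V$ is positive exactly when $\mu=0$. Also $w_0=\delta_0$, so $S_{00}=\sigma_0\ne0$ and $S\delta_0\in W$. The latter says that $d_i/D_i$ is constant on each class. Consequently, for $a=1,2$ and $i\in I_a$, the number $d_i^2$ is a rational multiple of
\[
\Delta_a=\sum_{j\in I_a}d_j^2=(1-\sigma_0)(1-\sigma_a)/\sigma_0^2 .
\]

\emph{Type $2$.} As $\sigma_0\ne0$, we may take $t_0=t$ and $t_1=-t$. Then $\Delta_1=1$ and $\Delta_2=2$. The $d_i^2$ are integers, so $\mu=0$. Now $\cC$ has dimension $4$ and contains a simple current of order $2$, dimension $1$ and twist $-1$. Such categories are the sixteen categories $\cC(\so(n)_1)$, and they are distinguished by the twist $\ee(n/16)$ of the remaining simple objects \cite{16}. This is (i).

\emph{Type $3$.} Here $\cC$ is pointed, and the twist is an anisotropic quadratic form on an elementary abelian $3$-group that takes both nontrivial values. This is (ii).

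\emph{Type $5$, $t_0=t$.} Here $\Delta_1=\Delta_2=2$, so again the $d_i^2$ are integers and $\mu=0$. Then $\lambda=S_{00}>0$, so $\zeta=\ee(\pm\frac25)$. Since $\sqrt2\notin\QQ(\zeta)$, all $d_i=1$. This is (iii).

In the remaining cases the order of $t_0=\ee(-c/24)$ is divisible by $p=5$ or $7$, and the twists are $p$th roots of unity. This proves the last assertion. Suppose now that $V$ is positive. Then $\sigma_0>0$, and $\sigma_0^{-2}=\dim\cC\ge3$. By Table \ref{Table2} this excludes type $7$. In type $5$ it leaves $\sigma_0=\frac12(1-1/\sqrt5)$, with $(h_1,h_2)$ as in (iv) or (v).

Let $\varphi$ be the golden ratio. We find $\Delta_1=2\varphi^2$ and $\Delta_2=\varphi^4$. As $\varphi$ is a unit and $\sqrt2\notin\QQ(\zeta)$, the simple objects have dimensions $1,\varphi,\varphi,\varphi^2$. Let $Y_1,Y_2$ be those of dimension $\varphi$. Then $Y_1Y_1^*=1+Y_k$ for some $k$. So $Y_k$ is self-dual, and hence both $Y_1$ and $Y_2$ are. If $k=2$, then $Y_1Y_2$ contains $Y_1$, and dimensions give $Y_1Y_2=Y_1+1$. This is absurd because $Y_2\ne Y_1^*$. So $Y_1$, and likewise $Y_2$, generates a Fibonacci category. These are modular and are determined by their twists \cite{Ostrik}. By M\"uger's factorization theorem $\cC$ is their product, and we obtain (iv) or (v).
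\end{proof}

\section{Positivity restrictions}\label{s:positivity}

We keep the assumptions of Section \ref{s:monodromy}. Note that $c\ne0$, because $t_0^3\ne1$. The next result adapts an argument that Schellekens \cite{Schell} and Dong and Mason \cite{DM1} applied to holomorphic VOAs.

\begin{prop}\label{proptrace}
For $u\in V_{[2]}$, the orthogonal projection of $Z(u,\tau)$ to $W$ is a constant multiple of $D\chi$. For $a\in V_1$ and $b=1,2$ we have
\begin{equation}\label{eqtrace}
\Tr_{V_1}a(0)^2=2r\langle a,a\rangle,\qquad\sum_{i\in I_b}D_i\Tr_{(M_i)_{h_b}}a(0)^2=\frac{2h_b}c\langle a,a\rangle\sum_{i\in I_b}D_i^2.
\end{equation}
If $m>0$ and $r\ne0$, then $V_1$ is semisimple and $r_\fg=r$ for every simple ideal $\fg$. If in addition $V$ is positive, then $\omega'=\omega$.
\end{prop}
\begin{proof}
The Wronskian has no zeros, so the projection equals $F_2\chi+F_0D\chi+F_{-2}D^2\chi$, where $F_k$ is holomorphic and modular of weight $k$ on $\Gamma$. The $w_b$-coordinate of the projection is $O(q^{h_b-c/24})$, so Cramer's rule shows that each $F_k$ is bounded at the cusp. Thus $F_{\pm2}=0$ and $F_0$ is constant.

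Take $u=a[-1]^2\mathbf1$. Zhu's recursion gives
\[
Z_i(u,\tau)=\Tr_{M_i}a(0)^2q^{L(0)-c/24}-\tfrac1{12}\langle a,a\rangle E_2\chi_i.
\]
Since $w_0=\delta_0$, we have $Z_0(u,\tau)=F_0D\chi_0$. The leading coefficient gives $F_0=2\langle a,a\rangle/c$, and the next coefficient gives the first identity in \eqref{eqtrace}. The second identity is the leading coefficient of the $w_b$-coordinate.

The form $\langle\ ,\ \rangle$ is nondegenerate on $Z(V_1)$, so $Z(V_1)=0$ if $r\ne0$. On a simple ideal the Killing form is $2r_\fg\langle\ ,\ \rangle$, so $r_\fg=r$. Then $c'=m/(1+r)=c$, and Lemma \ref{lemLie}(a) applies.
\end{proof}

The Virasoro algebra in the next result was characterized by its MLDE in \cite{ANS}.

\begin{prop}\label{propneg}
If $V$ is not positive, then $V\cong\Vir(c_{2,7})$ or $\Vir(c_{2,5})^{\otimes2}$.
\end{prop}
\begin{proof}
Suppose that $m>0$. Since $c\notin\ZZ$ we have $r\ne0$. So $V_1$ is semisimple and $r>0$, whence $c>0$. Taking $a$ to be a coroot in \eqref{eqtrace} gives $h_1,h_2\ge0$. Then $V$ is positive, a contradiction.

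So $m=0$, and \eqref{ellipse} is an equality. With $p$ as in Proposition \ref{propcat}, the integers $A=p(x+y)$ and $B=p(x-y)$ satisfy $A^2+31B^2=8p^2$. The only solutions are $(\pm13,\pm1)$ for $p=5$ and $(\pm19,\pm1)$ for $p=7$. Some weight is negative, so $\{h_1,h_2\}=\{-\frac15,-\frac25\}$ or $\{-\frac27,-\frac37\}$. By Lemmas \ref{lemmonic} and \ref{lemabc}, $\chi_0$ is the vacuum character of $\Vir(c_{2,5})^{\otimes2}$ or $\Vir(c_{2,7})$.

In the second case, the subVOA generated by $\omega$ maps onto $\Vir(c_{2,7})$, and comparing characters finishes the proof. In the first case $V_2=\CC\omega\oplus\CC w$ with $w$ primary. Write $w(1)w=\alpha\omega+\beta w$. Then $\alpha\ne0$, because the invariant form on $V_2$ is nondegenerate, and we scale $w$ so that $\alpha=2$. The function $Z_0(w,\tau)$ is a multiple of $D\chi_0$ with vanishing leading coefficient. So it is zero, and $\beta=\Tr_{V_2}w(1)=0$. Now $\frac12(\omega\pm w)$ are commuting Virasoro vectors, each of central charge $-22/5$. They generate a subVOA that maps onto $\Vir(c_{2,5})^{\otimes2}$, and again the characters force equality.
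\end{proof}

\begin{prop}\label{proplarge}
Let $V$ be positive with $c>16$. If one of $h_1,h_2$ is less than $1$, then it equals $\frac12$.
\end{prop}
\begin{proof}
Say $h_2<1$. Then $x>0>y$, so $r>30$ by \eqref{eqr}. Lemma \ref{lemLie}(b) gives $r\le30+2(c-16)$, which by \eqref{eqr} means $c-8\le-16xy$. This is the inequality $(2x+1)(2y+1)\le0$. Hence $h_2\le\frac12$.

By Proposition \ref{proptrace}, $\omega=\omega'$, and every simple ideal $\fg$ is classical with $h^\vee\ge r_\fg=r>30$. Since $h_2>0$, some $\fg$ acts nontrivially on the top level of a module of weight $h_2$. The least nonzero Casimir eigenvalue $C$ of $\fg$ is attained on the defining representation, where $C/h^\vee\ge1-1/(2h^\vee)$. Therefore
\[
h_2\ge\frac C{2(k+h^\vee)}=\frac C{2h^\vee}\cdot\frac r{r+1}\ge\frac12\cdot\frac{61}{62}\cdot\frac{30}{31}>\frac7{16}.
\]
By Proposition \ref{propcat} the denominator of $h_2$ divides $3$, $5$ or $16$. So $h_2=\frac12$.
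\end{proof}

\section{Trimming down to a finite list}\label{s:sieve}

We now run through the five cases of Proposition \ref{propcat}.

\begin{prop}\label{propi}
In case (i), either $V\cong\so(2c)_1$, or $(h_1,h_2)=(\frac32,\frac c8-1)$ and $m=c(47-2c)$.
\end{prop}
\begin{proof}
Suppose that $h_1\ge\frac52$. Then $h_2<1$ by Lemma \ref{lemmonic}(c), and $c>16$. Since $h_2\notin\frac12\ZZ$, this contradicts Proposition \ref{proplarge}. If $h_1=\frac32$, the formulas follow from Lemma \ref{lemmonic}.

Suppose that $h_1=\frac12$, and let $J$ be the simple current of twist $-1$. We have $2c\in\ZZ$, and $V$ has the same MLDE as $\so(2c)_1$. So the two vacuum characters agree, and $\chi_J$ is a multiple of the character of the vector module of $\so(2c)_1$. For both VOAs, $S$ fixes the sum of these two characters. It does not fix $\chi_J$, because $\rho$ is irreducible. Hence the multiple is $1$, and the superalgebra $V\oplus J$ has the character of $2c$ free fermions. In particular $\dim J_{1/2}=2c$. This space generates $2c$ free fermions, which must exhaust $V\oplus J$. Thus $V\cong\so(2c)_1$.
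\end{proof}

\begin{prop}\label{propii}
In cases (ii)--(v), either $V$ is one of the VOAs in Theorem \ref{thmmain}(c), or $(h_1,h_2)$ is one of
\[
(\tfrac43,\tfrac53),\qquad(\tfrac75,\tfrac85),\qquad(\tfrac75,\tfrac95),\qquad(\tfrac85,\tfrac65).
\]
\end{prop}
\begin{proof}
Suppose that $h_1,h_2>1$. Then \eqref{ellipse} gives $|h_1-h_2|<0.51$ and $x+y<2.83$. This leaves the four displayed pairs and $(\frac{13}5,\frac{11}5)$, and the last of these violates \eqref{ellipse}. Otherwise $c\le16$ by Proposition \ref{proplarge}, so that $h_1+h_2\le\frac52$. Table \ref{Table3} lists the possibilities, with $r$ computed from \eqref{eqr}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c||c|c|c|}\hline
$h_1,h_2$&$c$&$r$&$m$&$V_1$&$h_1,h_2$&$c$&$r$\\\hline
$\frac13,\frac23$&$4$&$3$&$16$&$A_{2,1}^2$&$\frac13,\frac53$&$12$&$51/2$\\
$\frac43,\frac23$&$12$&$12$&$156$&$E_{6,1}^2$&$\frac75,\frac35$&$12$&$35/2$\\
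$\frac25,\frac35$&$4$&$5$&$24$&$A_{4,1}$&$\frac25,\frac85$&$12$&$220/9$\\
$\frac25,\frac45$&$28/5$&$4$&$28$&$G_{2,1}^2$&$\frac25,\frac95$&$68/5$&$53/2$\\
$\frac35,\frac65$&$52/5$&$9$&$104$&$F_{4,1}^2$&$\frac85,\frac15$&$52/5$&$53/2$\\
$\frac35,\frac15$&$12/5$&$1/4$&$3$&$A_{1,8}$&&&\\
$\frac75,\frac45$&$68/5$&$9$&$136$&$C_{8,1}$&&&\\\hline
\end{tabular}
\medskip
\caption{Cases (ii)--(v) with $c\le16$.}\label{Table3}
\end{table}

By Proposition \ref{proptrace}, $V_1$ is semisimple and the numerator of $r$ divides the dual Coxeter number of each simple ideal. On the right of the Table this gives $h^\vee\ge35$, so the Lie rank is at least $18>c$. These five cases are therefore impossible.

On the left, the simple Lie algebras of dimension at most $m$ that pass this test are as follows, with dimensions in brackets:
\begin{align*}
r=3&:\ A_2\,(8),\ B_2\,(10);&r=12&:\ E_6\,(78),\ D_7\,(91),\ A_{11}\,(143);\\
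r=5&:\ B_3\,(21),\ A_4\,(24);&r=4&:\ G_2\,(14),\ A_3\,(15),\ C_3\,(21);\\
r=\tfrac14&:\ A_1\,(3);&r=9&:\ F_4\,(52),\ B_5\,(55),\ A_8\,(80),\ E_7\,(133),\ C_8\,(136).
\end{align*}
In each row of the Table there is just one way to reach $m$, and it gives the stated $V_1$.

In the first five rows, the affine subVOA is monic with the same exponents as $V$. It then has the same vacuum character, so it equals $V$. In the last two rows, $V$ is a conformal extension of $A_{1,8}$ or $C_{8,1}$. The simple modules of these have weights $j(j+2)/40$ and $j(18-j)/40$ respectively, for $0\le j\le8$. So the extension is proper, since $V$ has only three twists. The only nontrivial module of integral weight is the simple current $j=8$. Hence $V\cong A_{1,8}^+$ or $C_{8,1}^+$.
\end{proof}

\section{Commutants in the Schellekens list}\label{s:commutants}

We use the classification of strongly regular holomorphic VOAs $X$ of central charge $24$ \cite{Schell,EMS}; see \cite[Introduction and Table 1]{BLS} for the statement and further references. Either $X_1=0$, or $X$ is the Leech lattice theory, or $X_1$ is one of $69$ semisimple Lie algebras with prescribed levels. In the semisimple case $X$ exists, is determined by $X_1$, and has the Sugawara vector as its conformal vector. We also use the following glueing theorem \cite{Lin,CKM,DNO}.

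\begin{enumerate}
\item[(B4)] Let $V$ and $L$ be strongly regular. Holomorphic extensions of $V\otimes L$ in which $V$ and $L$ are mutual commutants correspond to braid-reversing equivalences $\cC(V)\to\cC(L)$ that invert twists. Such an extension has the form $\bigoplus_{i\in I}M_i\otimes N_i$, where the $N_i$ are the simple $L$-modules, each occurring once.
\end{enumerate}

\begin{prop}\label{propglue}
The VOAs left over in Propositions \ref{propi} and \ref{propii} belong to Theorem \ref{thmmain}(e) or (f).
\end{prop}
\begin{proof}
Choose $L$ according to the following table. In the first column $n=48-2c$. Then $1\le n<32$ because $m\ge0$ and $h_2>0$, and $8\nmid n$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}\hline
(h_1,h_2)&(\frac32,2-\frac n{16})&(\frac43,\frac53)&(\frac75,\frac85)&(\frac85,\frac65)&(\frac75,\frac95)\\
c&24-\frac n2&20&20&\frac{92}5&\frac{108}5\\
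L&\so(n)_1&A_{2,1}^2&A_{4,1}&G_{2,1}^2&A_{1,8}^+\\\hline
\end{array}
\]
Proposition \ref{propcat}, applied to $V$ and to $L$, shows that $\cC(L)$ is the reverse of $\cC(V)$. Let $X$ be a glueing as in (B4). It has central charge $24$, and each summand $M_i\otimes N_i$ with $i\ne0$ has weight $2$. So $X$ is of CFT-type and $X_1=V_1\oplus L_1$. Together with (B3), this shows that $X$ is strongly regular. Also $L_1$ is an ideal of $X_1$.

In the last column $m=27$ by \eqref{eqr}, so $\dim X_1=30$. No Lie algebra on the list has this dimension. If $n=1$, then $m=0$ and we are in (f). If $n=2$, then $X_1$ has nonzero center, so $X$ is the Leech lattice theory. Here $L=V_{\ZZ\alpha}$ for some $\alpha\in X_1$ of norm $4$. The vector $e^\alpha\in L$ is a combination of the $e^\beta$ with $\beta$ minimal in the Leech lattice, and $L(-1)e^\alpha=\alpha(-1)e^\alpha$ forces $\alpha$ to be one of the $\beta$. In all other cases $L$ is generated by the semisimple ideal $L_1$. Table \ref{Table1} records every occurrence of such an ideal, with its level, on the Schellekens list.
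\end{proof}

\begin{prop}\label{propconv}
The commutants in Theorem \ref{thmmain}(e) and (f) are strongly regular and monic. Two of them are isomorphic exactly when the pairs $(X,L)$ are.
\end{prop}
\begin{proof}
Let $V$ be the commutant of $L$. No nontrivial simple $L$-module has integral weight, so $L$ is its own double commutant. McRae \cite{McRae} proved that in this situation, with $X$ and $L$ strongly regular, $V$ is strongly regular provided that it is $C_2$-cofinite.

If $X_1$ is semisimple, then $V$ is a conformal extension of the affine VOA generated by $V_1$. If $L=\so(2)_1$, then $V$ is a lattice theory. In (f), $V\otimes L$ is obtained from $X$ by taking fixed points under the two Miyamoto involutions of $L$ in succession \cite{Miy1}, and this preserves $C_2$-cofiniteness \cite{Miy2}. So $V$ is $C_2$-cofinite in every case.

Now $X=\bigoplus M_i\otimes N_i$ by (B4), and $X_1=V_1\oplus L_1$. Hence $h(M_i)\ge2-h(N_i)$ for $i\ne0$. So $V$ is positive, and its $S$-matrix is the complex conjugate of that of $L$. The VOA $L$ is monic with three distinct twists. By the proof of Proposition \ref{propcat}, its space $W$ is spanned by the three real vectors in Lemma \ref{lemcriterion}. This space is then stable under the $S$-matrix of $V$. Take $k_1,k_2$ to be the weights in the table above. They exceed $c/24$, because $n\le20$. So $V$ is monic by Lemma \ref{lemcriterion}.

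Finally, $V$ determines $L$ through its central charge and twists. Two glueings of $V$ and $L$ differ by a braided autoequivalence of $\cC(L)$, and each of these is induced by an automorphism of $L$. Indeed, if $\cC(L)$ is pointed they are the isometries of the discriminant form, which here all come from lattice automorphisms. Ising and Fibonacci categories have none except the identity \cite{EM}, so only the interchange of the factors of $G_{2,1}^2$ remains. Thus $V$ determines $(X,L)$. The converse is clear.
\end{proof}

\section{Solutions with $c=8$ and $16$}\label{s:816}

We turn to monic VOAs for which $\rho(T)$ has a repeated eigenvalue. By Lemmas \ref{lemrepeated} and \ref{lempm}, such a VOA is positive and its simple modules form an elementary abelian $2$-group $A$.

\begin{lem}\label{lem816}
Either $V\cong\so(2c)_1$, or $c=8$ and $\{h_1,h_2\}=\{1,\frac12\}$, or $c=16$ and $\{h_1,h_2\}=\{1,\frac32\}$.
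\end{lem}
\begin{proof}
The numbers $h_1,h_2$ are distinct positive elements of $\frac12\ZZ$. If one of them is $1$, then Lemma \ref{lemmonic}(b) gives $c=8$ or $16$. If both exceed $1$, then Lemma \ref{lemmonic}(c) forces $\{x,y\}=\{\frac12,1\}$, which violates \eqref{ellipse}. So we may assume that $h_2=\frac12$ and $h_1\ge\frac32$. Then $c\ge12$, and \eqref{eqr} gives $r=2c-2>18$. Now apply Lemma \ref{lemLie}(b).
\end{proof}

Recall that an involution $g=\exp(2\pi i\gamma(0))$ of a unimodular lattice theory $V_\Lambda$ has a unique simple twisted module, whose least weight is $\min_{\alpha\in\Lambda}\frac12|\gamma+\alpha|^2$. We call this the weight of $g$. The group $E_8(\CC)$ has two classes of involutions. Those of \emph{type $A$} have weight $\frac14$ and trace $24$ on the Lie algebra. Those of \emph{type $B$} have weight $\frac12$, trace $-8$ and centralizer of type $D_8$. See \cite{DN} for automorphisms and twisted modules of lattice theories.

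\begin{prop}\label{prop816}
The VOAs in the last two cases of Lemma \ref{lem816} are exactly $V_{E_8}^{P_k}$ and $(V_{E_8}\otimes V_{E_8})^{P_k}$, for $1\le k\le5$.
\end{prop}
\begin{proof}
The $(0,0)$ entry of $STS=T^{-1}ST^{-1}$ gives $\sum_i\theta_i=|A|^{1/2}\ee(c/8)>0$. So the quadratic form on $A$ is hyperbolic. A maximal totally singular subgroup defines a strongly regular holomorphic extension $U$ of $V$, and $V=U^P$ for a nontrivial elementary abelian $2$-group $P\subseteq\Aut(U)$. By \cite{DM1}, $U$ is the lattice theory of $E_8$, $E_8\oplus E_8$ or $D_{16}^+$. For $1\ne g\in P$, the $g$-twisted $U$-module is a $V$-module. Hence the weight of $g$ is $h_1$ or $h_2$.

If $c=8$, this shows that every involution of $P$ has type $B$. So $P$ is conjugate to some $P_k$ by Lemma \ref{lemE8}.

Suppose that $c=16$. Then every $g\ne1$ in $P$ has weight at least $1$. We first show that $U$ can be taken to be $V_{E_8}\otimes V_{E_8}$. The automorphism group of $V_{D_{16}^+}$ is connected, so in that case we may assume $g=\exp(2\pi i\gamma(0))$ with $2\gamma\in D_{16}^+$. If the coordinates of $\gamma$ lie in $\frac14+\frac12\ZZ$, we can reduce modulo $D_{16}$ until all are $\pm\frac14$, except perhaps for one $\pm\frac34$. Then $g$ has weight at most $\frac34$. So the coordinates lie in $\frac12\ZZ$. Adding $(\frac12,\dots,\frac12)$ if necessary, we may assume that the number $s$ of nonintegral coordinates is at most $8$. The weight is at most $s/8$ if $s>0$, and it is $\frac12$ if $s=0$. Hence $s=8$, and up to the Weyl group $\gamma=((\frac12)^8,0^8)$. The fixed subVOA of $g$ is then the lattice theory of the lattice generated by $D_8\oplus D_8$ and $(\frac12,\dots,\frac12)$. This lattice lies in $E_8\oplus E_8$. So $V_{E_8}\otimes V_{E_8}$ is also a holomorphic extension of $V$. It is a simple current extension because $\cC$ is pointed, and we may use it as $U$.

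Now $\Aut(U)=E_8(\CC)\wr\ZZ/2\ZZ$. An involution outside the identity component is conjugate to the interchange of the factors, which has weight $\frac12$. An involution $(g_1,g_2)$ has weight at least $1$ only if both $g_i$ have type $B$. So both projections of $P$ to $E_8(\CC)$ are injective, with only involutions of type $B$ in the image. By Lemma \ref{lemE8}, $P$ is conjugate to the diagonal copy of some $P_k$.

Conversely, let $V=U^{P_k}$ be one of the ten orbifolds. It is strongly regular \cite{Miy2,CM}, and each simple $V$-module occurs in a twisted or untwisted $U$-module \cite{DRX}. So all weights lie in $\frac12\ZZ$. The nontrivial simple modules have weight at least $\frac12$ if $c=8$, and at least $1$ if $c=16$. Lemma \ref{lempm} applies. Let $I_1$ and $I_2$ consist of the nonzero elements of $A$ with twist $1$ and $-1$ respectively. Both are nonempty. By Witt's theorem, $\{0\}$, $I_1$ and $I_2$ are the orbits of the orthogonal group of $A$, and this group commutes with $S$. So Lemma \ref{lemcriterion} applies with $(k_1,k_2)=(1,\frac12)$ or $(1,\frac32)$.
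\end{proof}

The orbifolds have rank $4^k$. Their weight one spaces have dimension $2^{8-k}-8$ for $c=8$ and $2^{9-k}-16$ for $c=16$, so no two are isomorphic. The first is $V_{E_8}^{P_1}=\so(16)_1$.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $V$ be monic. If $\rho(T)$ has a repeated eigenvalue, then $V$ is in (a) or (d) by Lemma \ref{lem816} and Proposition \ref{prop816}. Suppose that the eigenvalues are distinct. If $V$ is not positive, it is in (b) by Proposition \ref{propneg}. If $V$ is positive, it is in (a), (c), (e) or (f) by Propositions \ref{propi}, \ref{propii} and \ref{propglue}. The converse and the last assertion follow from Lemma \ref{lemabc} and Propositions \ref{propconv} and \ref{prop816}.
\end{proof}

\section{The $U$-series}\label{SU}

Specializing to rank $3$ gives the following form of the Main Theorem of \cite{FM}. It needs no irreducibility assumption, and it is independent of Hypotheses S and C of that paper. For the members of the $U$-series themselves, compare \cite{HM,Ray}.

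\begin{cor}\label{cor3}
The monic VOAs of rank $3$ are $\so(n)_1$ with $n$ odd, $\Vir(c_{2,7})$, the VOAs in Theorem \ref{thmmain}(f), and exactly $14$ others. These $14$ correspond to the entries of Table \ref{Table1} with $L=\so(n)_1$ and $n$ odd. In particular, the $U$-series characters with $c=\frac{27}2,\frac{29}2,\frac{33}2$ belong to no strongly regular VOA.
\end{cor}
\begin{proof}
A commutant in (e) or (f) has the same rank as $L$, and the other ranks in Theorem \ref{thmmain} are known. Among the $14$ entries, the ideal $L_1$ is unique except for nos.\ 5, 25, 39 and 47. In these four cases $\Aut(X)$ permutes the choices transitively \cite[Table 1]{Shim}. So each entry gives one VOA, and the $14$ VOAs have different Lie algebras. For the last assertion, any VOA with one of these spaces of characters is monic, and Theorem \ref{thmmain} offers only $\so(2c)_1$ at these central charges. That VOA has different conformal weights.
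\end{proof}

\appendix
\section{Involutions in $E_8$}\label{a:E8}

The following is part of the known classification of elementary abelian $2$-subgroups of $E_8(\CC)$ \cite{CG,Yu}. We give a proof because we need conjugacy of homomorphisms, and not merely of their images.

\begin{lem}\label{lemE8}
There is an injective homomorphism $(\ZZ/2\ZZ)^k\to E_8(\CC)$ sending every involution to one of type $B$ if, and only if, $k\le5$. For each $k$, any two such homomorphisms are conjugate.
\end{lem}
\begin{proof}
Write the source as $\langle z\rangle\times Q$, and conjugate so that $z$ maps to a fixed involution of type $B$, again written $z$. Its centralizer is a half-spin quotient $H$ of $\Spin(16)$, in which $z$ is the image of $-1$. The Lie algebra of $E_8$ is $\so(16)\oplus\Delta$, where $\Delta$ is a half-spin module on which $z$ acts as $-1$.

Let $1\ne g\in Q$. Both $g$ and $gz$ have trace $-8$, so $g$ has trace $-8$ on $\so(16)$. Its fixed subalgebra there has dimension $56$. Among the candidates $\so(s)\oplus\so(16-s)$ and $\mathfrak{gl}(8)$, only $\so(8)\oplus\so(8)$ has this dimension. So the image of $g$ in $\PSO(16)=H/\langle z\rangle$ lifts to involutions of trace $0$ in $\SO(16)$. The preimage of $Q$ in $\SO(16)$ therefore has exponent $2$, and $Q\to\PSO(16)$ lifts to $Q\to\SO(16)$. By its character, this is a multiple of the regular representation. Hence $|Q|\le16$, and the lift is unique up to conjugacy in $\mathrm O(16)$. It commutes with a reflection, so it is unique up to conjugacy in $\SO(16)$.

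Two homomorphisms $Q\to H$ that agree in $\PSO(16)$ differ by a character $Q\to\langle z\rangle$. Let $v_1,\dots,v_{16}$ be an orthonormal eigenbasis for $Q$. Conjugation by $v_iv_j\in\Spin(16)$ multiplies a homomorphism by the product of the characters of $Q$ on $v_i$ and $v_j$. Every character arises in this way, which proves uniqueness.

For existence, let $Q=(\ZZ/2\ZZ)^4$ act diagonally on $\CC^{16}$ by the regular representation. Each involution negates $8$ basis vectors, and two distinct involutions negate $4$ in common. So the preimage of $Q$ in $\Spin(16)$ is elementary abelian of rank $5$, and it embeds in $H$. Its elements other than $\pm1$ have trace $-8$ on $\so(16)$ and trace $0$ on $\Delta$. All of its involutions therefore have type $B$.
\end{proof}

\end{document}
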